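\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RM}{\mathrm M}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Vogan}{\mathrm{Vogan}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\um}{\underline m}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
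\newtheorem{conjec}{Conjecture}

\begin{document}

\title[A short reduction for the Gross-Prasad conjecture]{A short reduction of the Archimedean local Gross-Prasad conjecture to the tempered case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local Gross-Prasad conjecture, Bessel model, multiplicity formula}
\subjclass[2020]{Primary 22E50, 22E45}

\begin{abstract}
We give a simpler proof of C. Chen's theorem that the local Gross-Prasad conjecture holds for generic parameters over $\BR$ and $\BC$. Like the original, it starts from the tempered case over $\BR$. One explicit central element of the enveloping algebra and one dilation argument take the place of the Schwartz filtrations and the general theorems on meromorphic continuation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

B. Gross and D. Prasad \cite{GP92}\cite{GP94} proposed a rule that decides which representations of a product of two special orthogonal groups over a local field admit a Bessel model. Over Archimedean fields, the proof of this rule was completed by C. Chen \cite{C21}. This article gives a shorter proof of his theorem.

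Let $F=\BR$ or $\BC$, and let $W\subset V$ be non-degenerate quadratic spaces over $F$ with $W^\perp$ split of odd dimension. The group $G=\SO(V)\times\SO(W)$ contains a Bessel subgroup $H$, which carries a character $\xi$. For an irreducible Casselman-Wallach representation $\pi$ of $G$, put $m(\pi)=\dim\Hom_H(\pi,\xi)$. By \cite{SZ}\cite{JSZ}, this number is $0$ or $1$. A generic $L$-parameter $\phi$ of $G$ determines a relevant Vogan packet $\Pi^{\Vogan}_{\phi,\rel}$, whose members $\pi$ are labelled by characters $\eta_\pi$ of a component group. It also determines a distinguished character $\eta_\phi$. These notions are recalled in Section \ref{sec: conj}.

\begin{conjec}[\cite{GP92}\cite{GP94}]\label{conj}
Let $\phi$ be a generic parameter of $G$.
\begin{enumerate}
\item (Multiplicity one) Exactly one $\pi\in\Pi^{\Vogan}_{\phi,\rel}$ has $m(\pi)=1$.
\item (Epsilon dichotomy) For the Whittaker datum of \cite[(6.3)]{GP94}, this member satisfies $\eta_\pi=\eta_\phi$.
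\end{enumerate}
\end{conjec}

The $p$-adic version is due to J.-L. Waldspurger \cite{Wald} for tempered parameters, and to C. M\oe glin and Waldspurger \cite{MW} in general. For tempered parameters over $\BR$, Part (1) is due to Z. Luo \cite{Luo} and Part (2) to Chen and Luo \cite{CL}. As in \cite{C21}, we quote this tempered case and prove the following.

\begin{thm}[Chen]\label{thm: main}
Over $\BR$ and over $\BC$, Conjecture \ref{conj} is true for every generic parameter.
\end{thm}

The proofs in \cite{C21}\cite{C23}, like that of H. Xue \cite{Xue} for unitary groups, follow \cite{MW}. They compare the multiplicity of a standard module with that of its tempered part by means of two inequalities. In \cite{C21}, the upper bound (the ``first inequality'') uses infinite filtrations of spaces of Schwartz sections, the restriction of principal series of $\GL_n$ to the mirabolic subgroup, and a separate vanishing theorem from \cite{C23}. The lower bound (the ``second inequality'') uses the meromorphic continuation of Rankin-Selberg integrals and that of equivariant distributions \cite{GSS}. The complex case has a separate proof.

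We keep the two inequalities and the induction of \cite{MW}, but use none of those tools. There are three simplifications.
\begin{enumerate}
\item Let $\dim V=\dim W+1$. An explicit central element $\Omega(u)$ of the enveloping algebra of the \emph{subgroup} $\SO(W)$ raises the order to which a section of an induced representation vanishes along the closed orbits. After finitely many such elements have been applied, the open orbit integral converges at the parameter we want.
\item Open orbits are analyzed only for representations induced from $\GL_1$. The discrete series of $\GL_2(\BR)$ are reduced to characters by $\Omega(u)$ and Taylor's formula. Bessel models are reduced to codimension one by Fourier transforms on $F$.
\item Invariant forms supported on the closed orbits are excluded by a single dilation estimate, without separating normal derivatives.
\end{enumerate}
The lower bound is proved over both fields at once, and the complex case is an immediate consequence.

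Besides the tempered case and the bound $m(\pi)\leqslant1$, we quote only general representation theory, stated where it is used. In particular, we obtain the irreducibility of standard modules in a generic packet from the character formula of \cite{ABV}. That formula is deeper than the criterion of \cite{SV} used in \cite{C21}, but it leaves no cases to check.

Several ingredients have clear antecedents. The element $\Omega(u)$ comes from the Casselman-Osborne lemma \cite{CO}. We use it in the spirit of Bernstein's functional equation \cite{Be} and of the Kudla-Rallis regularization \cite{KR}. The parameters at which it degenerates lie on hyperplanes of the kind that T. Kobayashi calls fences \cite{Kob}. The open orbit integral is that of \cite{JSZ}, and passing to leading coefficients is as in \cite{GSS}\cite{C21}. Section \ref{sec: basic} combines the exchange of roots (see \cite{GRS}\cite{GGS}) with the Hecke integral \cite{JL}. Lemma \ref{lem: taylor} is an elementary counterpart of Chen's analysis of discrete series restricted to the mirabolic subgroup. The dilation argument is modelled on Langlands' lemma on the asymptotics of matrix coefficients \cite{La}.

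\medskip
\textit{Organization.}
Section \ref{sec: conj} fixes notation. Section \ref{sec: integral} proves the second inequality and the complex case. Section \ref{sec: packets} describes generic packets. Section \ref{sec: real} proves the first inequality and the real case.

\section{Local Gross-Prasad conjecture}\label{sec: conj}

Put $d=[F:\BR]$. Let $|\cdot|$ be the usual absolute value on $F$, and fix a nontrivial unitary character $\psi$ of $F$. For a quadratic space $(V,\langle\,,\rangle)$, we write $G_V$ for the group of $F$-points of $\SO(V)$. We identify its Lie algebra with $\wedge^2V$ by $(x\wedge y)v=\langle y,v\rangle x-\langle x,v\rangle y$.

Unless otherwise stated, a \textit{representation} of $G_V$ or $\GL_k(F)$ is a Casselman-Wallach representation with an infinitesimal character. It has finite length and may be reducible. \textit{Forms} are continuous bilinear forms.

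\subsection{Gross-Prasad triples}\label{sec: triples}
A pair $(W,V)$ is \textit{relevant} if
\[
V=W\perp Fe_r\perp(X\oplus X'),
\]
where $e_r$ is anisotropic and $X,X'$ are totally isotropic, with dual bases $e_0,\dots,e_{r-1}$ and $e_0',\dots,e_{r-1}'$. The pair is \textit{basic} if $r=0$. Let $N$ be the unipotent radical of the stabilizer of the flag $Fe_0\subset Fe_0+Fe_1\subset\dots\subset X$. It acts on $X\oplus Fe_r$ by upper triangular matrices $(n_{ij})_{0\leqslant i,j\leqslant r}$. The Gross-Prasad triple is
\[
G=G_V\times G_W,\qquad H=\Delta G_W\ltimes N,\qquad \xi(hn)=\psi(n_{01}+\dots+n_{r-1,r}).
\]

For representations $\pi$ of $G_V$ and $\pi'$ of $G_W$, we write
\[
m(\pi,\pi')=m(\pi',\pi)
\]
for the dimension of the space of $(H,\xi)$-equivariant forms on $\pi\times\pi'$. Thus either argument may belong to the larger space. This dimension is finite, since it is at most $1$ for irreducible representations.

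A reflection of $W$ normalizes $(H,\xi)$, and it acts on the odd special orthogonal group by an inner automorphism. Hence $m(\pi,\pi')$ is unchanged when either representation is conjugated by the full orthogonal group. The choices of isometries and isotropic flags made below therefore do not affect it.

\subsection{Vogan $L$-packets and the distinguished character}
Let $\phi=\phi_V\times\phi_W$ be an $L$-parameter of $G$. The Vogan packet $\Pi_\phi^{\Vogan}$ is the disjoint union of the $L$-packets of $\phi$ on the groups $G_{V'}\times G_{W'}$, where $V',W'$ have the same dimensions and discriminants as $V,W$. The relevant packet $\Pi^{\Vogan}_{\phi,\rel}$ is the part on which
\begin{equation}\label{eq: witt}
V'-W'=V-W\quad\text{in the Witt group of }F.
\end{equation}
The parameter is \textit{generic} if $\Pi_\phi^{\Vogan}$ has a generic member. This does not depend on the Whittaker datum \cite[\S18]{GGP}.

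A Whittaker datum gives a bijection $\pi\mapsto\eta_\pi$ from $\Pi_\phi^{\Vogan}$ onto the characters of the component group $\CS_\phi=\CS_{\phi_V}\times\CS_{\phi_W}$ of the centralizer of $\phi$ \cite[Theorem 6.3]{V93}. The datum in Conjecture \ref{conj} involves a choice only for the even-dimensional space. That choice is prescribed by the discriminant of the odd-dimensional space (\cite[\S17]{GGP}, \cite[\S3.4]{BP}).

Let $\RM_V,\RM_W$ be the standard representations of the Weil group attached to $\phi_V,\phi_W$. For $s\in\CS_{\phi_V}$, let $\RM\subset\RM_V$ be the $(-1)$-eigenspace of an involution representing $s$. It has even dimension, and
\begin{equation}\label{eq: eta}
\eta_\phi(s)=(\det\RM)(-1)^{\frac{\dim\RM_W}2}\,(\det\RM_W)(-1)^{\frac{\dim\RM}2}\,\varepsilon(\tfrac12,\RM\otimes\RM_W,\psi).
\end{equation}
The definition on $\CS_{\phi_W}$ is symmetric.

\subsection{Induced representations}
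We write $\tau\times\tau'$ and $\tau\rtimes\pi$ for normalized smooth parabolic induction to general linear and special orthogonal groups. A \textit{block} is a character of $F^\times$ or, if $F=\BR$, an essentially discrete series representation of $\GL_2(\BR)$. Its \textit{exponent} is the real number $\ex(\tau)$ for which $\tau|\det|^{-\ex(\tau)}$ is unitary.

For a representation $\pi$, let $\Gamma(\pi)\subset\BC$ be the $\BQ$-span of $1$ and the standard coordinates of its infinitesimal character. This set is countable, and $\Gamma(|\cdot|^s\rtimes\pi)=\Gamma(\pi)+\BQ s$.

We use \textit{Frobenius reciprocity} in the following form (\cite{Br}, \cite[\S5.3]{War}). Let $S$ be a closed subgroup of a unimodular Lie group $L$, with modular character $\delta_S$. Let $E,E'$ be smooth Fr\'echet representations of $S,L$ respectively. Then
\begin{equation}\label{eq: frob}
\ell\longmapsto\Big[(f,v)\mapsto\int_{S\backslash L}\ell(f(h),hv)\,dh\Big]
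\end{equation}
is a bijection from the $S$-invariant forms on $E\times E'$ onto the separately continuous $L$-invariant bilinear forms on $C_c^\infty(S\backslash L,\delta_S\otimes E)\times E'$.

\section{Integral method and the proof for the complex case}\label{sec: integral}
\setcounter{thm}{0}\setcounter{equation}{0}

In this section $F=\BR$ or $\BC$. The goal is the following result, which has no condition on exponents.

\begin{thm}[Second inequality]\label{thm: second}
Let $\pi,\pi'$ be representations of the two groups of a relevant pair, in either order. For every block $\tau$,
\[
m(\tau\rtimes\pi,\pi')\geqslant m(\pi,\pi').
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: main} over $\BC$ from Theorem \ref{thm: second}]
The group $\CS_\phi$ is trivial, and the packet has one member $\pi$. Being generic, $\pi$ equals its standard module \cite[Theorem 6.2]{V78}, which is a principal series. So $\pi$ arises, by inducing one character at a time, from the trivial representations for a pair of spaces of dimensions $0$ and $1$. That pair has multiplicity $1$. Hence $m(\pi)\geqslant1$, and therefore $m(\pi)=1$.
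\end{proof}

\subsection{A central element}\label{sec: center}
Let $x$ be a nonzero isotropic vector in a quadratic space $W$, and let $Q\subset G_W$ be the stabilizer of $Fx$. Let $Q^\circ=\BR_{>0}\ltimes N_Q$ consist of the $q\in Q$ that act trivially on $x^\perp/Fx$ and multiply $x$ by a positive real number $a(q)$. Let $A$ be the standard generator of the Lie algebra of the factor $\BR_{>0}$.

Regard $G_W$ as a real group, with complexified enveloping algebra $\mathcal U$, and choose a Cartan subalgebra containing $A$. For $u\in\BC$, let $\Omega(u)$ be the central element of $\mathcal U$ whose Harish-Chandra image is
\[
\prod_{w}\big(u^2-(wA)^2\big),
\]
where $w$ runs over the Weyl group. It is polynomial in $u$, fixed by $G_W$, and independent of $x$.

If $\pi$ has infinitesimal character $\lambda$, then $\Omega(u)$ acts on both $\pi$ and its contragredient by
\[
b_\pi(u)=\prod_w\big(u^2-\lambda(wA)^2\big).
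\]
This is a nonzero polynomial, and its roots lie in $\Gamma(\pi)$. For an invariant pairing $T$ between any smooth $G_W$-module and $\pi$, we get
\begin{equation}\label{eq: b}
T(\Omega(u)f,v)=b_\pi(u)\,T(f,v).
\end{equation}
If $W$ is anisotropic, we put $\Omega(u)=1$ and $b_\pi=1$.

\begin{lem}\label{lem: center}
\begin{enumerate}
\item Acting on the right, $\Omega(u)$ kills every smooth function $\varphi$ on $G_W$ such that $\varphi(qh)=\delta_Q^{1/2}(q)a(q)^u\varphi(h)$ for $q\in Q^\circ$.
\item If a nonzero continuous functional on $\pi$ transforms under $Q^\circ$ by $a^u$, then $u\in\Gamma(\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $\mathfrak n_Q\mathcal U$, the element $\Omega(u)$ equals its Harish-Chandra projection to the Levi subalgebra. The defining product is divisible by $A-u$, so this projection is divisible by $A-u-\rho_Q(A)$. Thus
\[
\Omega(u)\in\mathfrak n_Q\mathcal U+(A-u-\rho_Q(A))\,\mathcal U,
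\]
which gives $(\Omega(u)\varphi)(1)=0$. Applying this to the right translates of $\varphi$ proves (1). For (2), apply (1) to the matrix coefficients of the functional. This gives $b_\pi(u-\rho_Q(A))=0$, and $\rho_Q(A)$ is rational.
\end{proof}

\subsection{Reduction to basic cases}\label{sec: basic}

\begin{lem}\label{lem: bessel}
Let $(W,V)$ be relevant with $r\geqslant1$, and let $\pi,\pi'$ be representations of $G_V,G_W$. Then
\begin{enumerate}
\item $m(\pi,|\cdot|^s\rtimes\pi')\geqslant m(\pi,\pi')$ if $\Re(s)$ is large enough;
\item $m(\pi,|\cdot|^s\rtimes\pi')\leqslant m(\pi,\pi')$ if $s\notin\Gamma(\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_X$ be the unipotent radical of the stabilizer of $X$. The group $\GL(X)\ltimes N_X$ acts on $X\oplus Fe_r$ through the group $M$ of invertible matrices with last row $(0,\dots,0,1)$. The kernel $N_0$ has Lie algebra $X\wedge W+\wedge^2X$. So $M$ acts on the space $\CB$ of $\Delta G_W\ltimes N_0$-invariant forms on $\pi\times\pi'$, by
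\[
(\ell\cdot g)(v,v')=\ell(gv,v').
\]
We lift the root subgroups of $M$ to unipotent subgroups of $G_V$.

Let $E_{ij}$ $(0\leqslant i,j\leqslant r)$ be the matrix units. For $1\leqslant k\leqslant r$, let $R_k\subset M$ be the unipotent group whose Lie algebra is spanned by
\[
E_{ij}\ \ (1\leqslant i<j\leqslant r),\qquad E_{i0}\ \ (1\leqslant i<k),\qquad E_{0j}\ \ (k<j\leqslant r).
\]
The formula $\theta(n)=\psi(n_{12}+\dots+n_{r-1,r})$ defines a character of each $R_k$. The elements $a_c=\mathrm{diag}(c,1,\dots,1)$, $c\in F^\times$, normalize $(R_k,\theta)$. Put
\[
\CB_k(s)=\{\ell\in\CB:\ \ell\cdot n=\theta(n)\ell\ \ (n\in R_k),\quad \ell\cdot a_c=|c|^{-s}\ell\ \ (c\in F^\times)\}.
\]

\textit{Step 1: Frobenius reciprocity.}
Realize $|\cdot|^s\rtimes\pi'$ on $W^+=W\perp(Fe_0+Fe_0')$, inducing from the stabilizer $P^+$ of $Fe_0$. Let $G_{W^+}\ltimes N^+$ be the Bessel subgroup of $(W^+,V)$ defined by $e_1,\dots,e_r$. The product of $N^+$ and the unipotent radical of $P^+$ is the preimage of $R_r$, and the Bessel character becomes $\theta$. Applying \eqref{eq: frob} to $P^+N^+\subset G_{W^+}N^+$ gives
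\[
m(\pi,|\cdot|^s\rtimes\pi')=\dim\CB_r\big(s-\tfrac d2\dim W\big).
\]

\textit{Step 2: exchange of roots.}
We claim that $\dim\CB_k(s)=\dim\CB_{k+1}(s+d)$ for $k<r$. Put $\alpha(x)=1+xE_{k0}$ and $\beta(y)=1+yE_{0,k+1}$. The group $C=R_k\cap R_{k+1}$ is normal in both $R_k=C\beta(F)$ and $R_{k+1}=C\alpha(F)$, and
\[
\alpha(x)\beta(y)=(1+xyE_{k,k+1})\,\beta(y)\alpha(x).
\]
For $\ell\in\CB_k(s)$, the functions $\varphi_v(x)=\ell(\alpha(x)v,v')$ therefore satisfy
\begin{equation}\label{eq: mult}
\varphi_{\beta(y)v}(x)=\psi(xy)\varphi_v(x).
\end{equation}
By moderate growth, they are $O((1+|x|)^D)$, with $D$ independent of $v,v'$ and with constants given by continuous seminorms. Differentiating \eqref{eq: mult} in $y$ shows that their polynomial multiples obey bounds of the same kind. So they decrease rapidly, and $\int_F\ell\cdot\alpha(x)\,dx$ converges to an element of $\CB_{k+1}(s+d)$.

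If this element is zero, then \eqref{eq: mult} shows that each $\varphi_v$ has zero Fourier transform, so $\ell=0$. Exchanging the roles of $\alpha$ and $\beta$ gives an injection in the other direction. This proves the claim.

The shifts in $s$ are rational. It thus suffices to prove (1) and (2) with $\dim\CB_1(s)$, which is finite, on the left. From now on put $\beta(y)=1+yE_{01}$. It normalizes $(R_1,\theta)$, and $a_c\beta(y)=\beta(cy)a_c$. The forms counted by $m(\pi,\pi')$ are the $(R_1,\theta)$-equivariant $\ell\in\CB$ with $\ell\cdot\beta(y)=\psi(y)\ell$. We call them Bessel forms.

\textit{Step 3: proof of (1).}
For a Bessel form $\ell$, the functions $\varphi_v(c)=\ell(a_cv,v')$ again satisfy \eqref{eq: mult}. So they decrease rapidly at infinity, and they are $O(|c|^{-D})$ near $0$. For $\Re(s)>D$, the integral $\int_{F^\times}(\ell\cdot a_c)\,|c|^s\,d^\times c$ converges to an element of $\CB_1(s)$. The Fourier argument of Step 2 shows that this map is injective.

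\textit{Step 4: proof of (2).}
For $\ell\in\CB_1(s)$, put $\varphi_v(y)=\ell(\beta(y)v,v')$. These functions are $O((1+|y|)^D)$, and
\begin{equation}\label{eq: dil}
\varphi_{\beta(y_0)v}(y)=\varphi_v(y+y_0),\qquad \varphi_{a_cv}(y)=|c|^{-s}\varphi_v(y/c).
\end{equation}
Differentiating in $c$ shows that their derivatives of order $j$ are $O(|y|^{D-j})$ at infinity. Let $\Delta$ be the Laplacian on $F$, and fix $n$ with $2n>D+d$. Then
\[
\ell'(v,v')=\int_F(\Delta^n\varphi_v)(y)\,\psi(-y)\,dy
\]
converges and is a Bessel form. We show that $\ell\mapsto\ell'$ is injective if $s\notin\Gamma(\pi)$.

Suppose that $\ell'=0$ and $\ell\neq0$. By \eqref{eq: dil}, the Fourier transform of every $\varphi_v$ is supported at $0$. So the $\varphi_v$ are polynomials of degree at most $D$ in the real coordinates of $y$. Let $j$ be the largest degree that occurs. The coefficient of a suitable monomial of degree $j$ is a nonzero form in $\CB$. This form is $(R_1,\theta)$-equivariant and $\beta(F)$-invariant, and $a_c$ acts on it by $c^{-s-j}$ for $c>0$.

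It is thus fixed by $N_0$ and by all $1+yE_{0i}$ with $1\leqslant i\leqslant r$. Hence it is fixed by the unipotent radical of the stabilizer of $Fe_0$ in $G_V$. Lemma \ref{lem: center}(2), applied to $G_V$, gives $s\in\Gamma(\pi)$.
\end{proof}

\subsection{Induction from a character}\label{sec: line}
Let $V=W\perp Fe$ be an isotropic quadratic space. Choose an isotropic vector $x_0$ with $\langle x_0,e\rangle=1$. Let $P\subset G_V$ be the stabilizer of $Fx_0$, and write $px_0=a(p)x_0$. Put $V_1=\{x_0,e\}^\perp\subset W$, so that $(W,V)$ and $(V_1,W)$ are both basic.

Let $\pi,\pi'$ be representations of $G_{V_1},G_W$. Let $\chi$ be a character of $F^\times$, with $\chi(a)=a^u$ for $a>0$. We view $I=\chi\rtimes\pi$ as a space of $\pi$-valued functions on $G_V$. The function
\[
t(g)=\langle g^{-1}x_0,e\rangle
\]
satisfies $t(pgh)=a(p)^{-1}t(g)$ for $p\in P$ and $h\in G_W$. It is a submersion $G_V\to F$, because $e$ is not proportional to an isotropic vector. Let $\CZ$ be its zero set. By Witt's theorem, the complement of $\CZ$ is $PG_W$. Moreover $P\cap G_W=G_{V_1}$.

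Let $I_c\subset I$ be the space of sections that vanish near $\CZ$. Let $I_n$ be the space of those whose derivatives of order less than $n$ vanish on $\CZ$. Restriction to $G_W$ identifies $I_c$ with $C_c^\infty(G_{V_1}\backslash G_W,\pi)$. So \eqref{eq: frob} gives
\begin{equation}\label{eq: open}
\dim\{\text{$G_W$-invariant forms on }I_c\times\pi'\}\leqslant m(\pi,\pi').
\end{equation}

The next lemma is the key step.

\begin{lem}\label{lem: key}
The central element $B_n=\prod_{j=0}^{n-1}\Omega(u+\frac d2+j)$ for $G_W$ maps $I$ into $I_n$.
\end{lem}

\begin{proof}
Let $f\in I_j$. Near $\CZ$ we can write $f=\sum_{|\nu|=j}t^\nu f_\nu$, with monomials $t^\nu$ in the real coordinates of $t$ and smooth functions $f_\nu$. The restrictions $f_\nu|_\CZ$ are uniquely determined, and they all vanish exactly when $f\in I_{j+1}$. Since $t$ is right $G_W$-invariant, the maps $f\mapsto f_\nu|_\CZ$ commute with $G_W$.

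Let $g\in\CZ$. Then $x=g^{-1}x_0$ lies in $W$. The group $Q^\circ\subset G_W$ attached to $x$ fixes $e$, so $gQ^\circ g^{-1}$ lies in $P$ and acts trivially on $x_0^\perp/Fx_0$. Moreover $\delta_P(gqg^{-1})=\delta_Q(q)a(q)^d$. Hence
\[
f_\nu(gqh)=\delta_Q^{1/2}(q)\,a(q)^{u+\frac d2+j}f_\nu(gh)\qquad(q\in Q^\circ,\ h\in G_W).
\]
By Lemma \ref{lem: center}(1), $\Omega(u+\frac d2+j)$ maps $I_j$ into $I_{j+1}$.
\end{proof}

\begin{cor}\label{cor: generic}
If $u\notin\Gamma(\pi')$, then $m(\chi\rtimes\pi,\pi')\leqslant m(\pi,\pi')$.
\end{cor}

\begin{proof}
By \eqref{eq: open}, it suffices to show that an invariant form $T$ on $I\times\pi'$ that kills $I_c$ is zero. For some $n$, the form $T$ is bounded in its first variable by a $C^{n-1}$-seminorm on $P\backslash G_V$. Cutting off near $\CZ$ shows that $I_c$ is dense in $I_n$ for this seminorm. Hence $T(B_nf,v)=0$ for all $f$ and $v$. Now \eqref{eq: b} gives $T=0$.
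\end{proof}

For the opposite inequality we let the representations vary. A \textit{family} is
\[
\pi_z=\tau_1|\det|^{c_1z}\times\dots\times\tau_k|\det|^{c_kz}\rtimes\pi\qquad(z\in\BC,\ |z|<1),
\]
with fixed blocks $\tau_i$, a fixed representation $\pi$, and $c_i\in\{0,1\}$. By restriction to a maximal compact subgroup, all $\pi_z$ act on one Fr\'echet space. The action is holomorphic in $z$ and has moderate growth uniformly in $z$.

Consider two families on a basic pair. A \textit{holomorphic form} is an equicontinuous collection of invariant forms $\ell_z$ on $\pi_z\times\pi_z'$ whose values are holomorphic in $z$. Let $\um(\pi_z,\pi'_z)$ be the largest number of holomorphic forms that are linearly independent at some $z$. Such forms are then independent for all $z$ outside a discrete set. For constant families, $\um=m$.

\begin{lem}\label{lem: family}
Let $\pi_z,\pi'_z$ be families for $G_{V_1},G_W$.
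\begin{enumerate}
\item We have $\um(\pi_z,\pi'_z)\leqslant m(\pi_0,\pi'_0)$.
\item Suppose that $\chi_z=\chi|\cdot|^z$ and $\pi'_z$ is constant, or that $\chi_z=|\cdot|^s$ with a fixed $s\notin\Gamma(\pi'_0)$. Then $\um(\chi_z\rtimes\pi_z,\pi'_z)\geqslant\um(\pi_z,\pi'_z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given independent holomorphic forms $\ell^i_z$, choose vectors such that $\det(\ell_z^i(v_j,v_j'))$ is not identically zero. If the $\ell_0^i$ are dependent, a constant change of basis makes $\ell_0^1=0$. Then $\ell_z^1/z$ is again a holomorphic form: it is equicontinuous by the Schwarz lemma, and invariant at $z=0$ by continuity. This replacement lowers the order of the determinant at $0$. After finitely many steps the $\ell^i_0$ are independent.

(2) Let $B_{n,z}$ be the element of Lemma \ref{lem: key} for $\chi_z$. For a vector $f$ in the common space of the $\chi_z\rtimes\pi_z$, let $f_z$ be the corresponding section. Given a holomorphic form $\ell_z$, put
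\begin{equation}\label{eq: integral}
T_z(f,v)=\int_{G_{V_1}\backslash G_W}\ell_z\big((B_{n,z}f_z)(h),\pi'_z(h)v\big)\,dh.
\end{equation}
We check that this converges for large $n$. We may assume $\dim W\geqslant2$, since otherwise the domain is a point.

The map $h\mapsto x=h^{-1}x_0$ identifies the domain with the quadric of isotropic $x$ such that $\langle x,e\rangle=1$. Its invariant measure has polynomial growth. Each $x$ has a representative $h$ of norm $O(\|x\|^2)$. Indeed, let $w,w_0$ be the projections of $x,x_0$ to $W$. One of the two vectors $y=w\pm w_0$ has $|\langle y,y\rangle|\geqslant2|\langle w_0,w_0\rangle|$. We compose the reflection in $y$ with the reflection in $w_0$ or in a fixed vector of $V_1$, according to the sign.

Write $h=pk$, with $p\in P$ and $k$ in the maximal compact subgroup. As $t(h)=1$, we have $|t(k)|=|a(p)|\asymp\|x\|^{-1}$. By Lemma \ref{lem: key}, every continuous seminorm of $(B_{n,z}f_z)(k)$ is $O(\|x\|^{-n})$. By moderate growth, the actions of $p$ and $h$ cost at most a factor $\|x\|^D$, where $D$ is independent of $n$ and $z$. The integrand is therefore $O(\|x\|^{D-n})$, uniformly in $z$, with constants given by continuous seminorms of $f$ and $v$.

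For large $n$, it follows that $T_z$ is equicontinuous and holomorphic. It is invariant because $B_{n,z}$ commutes with $G_W$. If $f$ vanishes near $\CZ$, then \eqref{eq: b} gives
\[
T_z(f,v)=b(z)\int_{G_{V_1}\backslash G_W}\ell_z\big(f_z(h),\pi'_z(h)v\big)\,dh,
\]
where $b(z)$ is the polynomial by which $B_{n,z}$ acts on $\pi'_z$. Either hypothesis ensures that $b$ is not identically zero. By the injectivity of \eqref{eq: frob}, independent holomorphic forms $\ell_z$ yield independent holomorphic forms $T_z$.
\end{proof}

\subsection{Discrete series of $\GL_2(\BR)$}\label{sec: GL2}
Let $F=\BR$. For a character $\chi$ and an integer $l\geqslant0$, put
\[
\chi^{(l)}(a)=\chi(a)\,\sgn(a)\,a^{-l}.
\]
Let $X$ be a plane containing a nonzero vector $x_0$. The sections of the representation $\chi^{(l)}\times\chi$ of $\GL(X)$ are the functions
\[
\gamma\longmapsto\chi(\det\gamma)\,|\det\gamma|^{-1/2}\,\varphi(\gamma^{-1}x_0),
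\]
where $\varphi$ is smooth on $X\smallsetminus\{0\}$ and $\varphi(cx)=c^{l-1}\varphi(x)$ for $c\in\BR^\times$. For $l\geqslant1$, the polynomials $\varphi$ form a subrepresentation $\Phi$. Every block $\tau$ of $\GL_2(\BR)$ is a quotient $(\chi^{(l)}\times\chi)/\Phi$ with $l\geqslant1$ \cite[Theorem 5.11]{JL}. Note that
\begin{equation}\label{eq: exponent}
\ex(\chi^{(0)})=\ex(\chi)=\ex(\tau)+l/2.
\end{equation}

In the setting of Section \ref{sec: line}, take $X\subset V$ to be a totally isotropic plane through $x_0$. For a representation $\pi$ of $G_{X^\perp/X}$, put
\[
I=\chi^{(l)}\rtimes(\chi\rtimes\pi),\qquad J=\chi^{(0)}\rtimes(\chi\rtimes\pi),\qquad I^\Phi=\Phi\rtimes\pi.
\]
Then $I/I^\Phi=\tau\rtimes\pi$, and multiplication by $t^l$ is a $G_W$-map $J\to I$. Let
\[
\CZ_X=\{g\in G_V:g^{-1}X\subset W\}.
\]

\begin{lem}\label{lem: taylor}
\begin{enumerate}
\item The element $B_l$ of Lemma \ref{lem: key}, formed for $\chi^{(l)}$, kills $I^\Phi$.
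\item Every $f\in I$ that vanishes near $\CZ_X$ lies in $I^\Phi+t^lJ$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction in stages, a section in $I$ (resp.\ $J$) assigns to each $g\in G_V$ a $\pi$-valued function $\varphi_g$ on $X\smallsetminus\{0\}$, homogeneous of degree $l-1$ (resp.\ $-1$). Multiplication by $t$ multiplies $\varphi_g$ by the linear form $\lambda_g(x)=\langle x,ge\rangle$. This form is zero exactly when $g\in\CZ_X$.

A binary form of degree $l-1$ that vanishes to order $l$ along a line is zero. Hence $I^\Phi\cap I_l=0$. Since $B_l$ preserves $I^\Phi$ and maps $I$ into $I_l$, we get (1).

If $\lambda_g\ne0$, Taylor's formula along $\ker\lambda_g$ gives a unique decomposition $\varphi_g=p_g+\lambda_g^l\varphi'_g$. Here $p_g$ is a binary form of degree $l-1$, and $\varphi_g'$ is smooth and homogeneous of degree $-1$. Both are smooth in $g$ and vanish near $\CZ_X$. By uniqueness, they have the required equivariance under the stabilizer of $X$. This proves (2).
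\end{proof}

\subsection{Proof for the second inequality}
As in \cite{MW}\cite{C21}, we adjust dimensions by inducing representations in general position.

\begin{defin}
Fix finitely many representations, including $\pi,\pi'$ and some blocks. Let $\Gamma$ be the sum of their spaces $\Gamma(\cdot)$. Characters $\mu_i=|\cdot|^{s_i}$ are \emph{auxiliary} if the $s_i$ are $\BQ$-linearly independent modulo $\Gamma$, and $\mu_i\times\tau\simeq\tau\times\mu_i$ for each fixed block $\tau$. A \emph{padding} of $(\pi,\pi')$ is a pair
\[
(\wt\pi,\wt\pi')=(\mu_1\times\dots\times\mu_j\rtimes\pi,\ \ \mu_{j+1}\times\dots\times\mu_n\rtimes\pi')
\]
with auxiliary $\mu_i$.
\end{defin}

For $s$ outside a countable set, $|\cdot|^s\times\tau$ is irreducible \cite[Theorem 1.1]{SV}, and hence isomorphic to $\tau\times|\cdot|^s$. So auxiliary characters can be chosen one at a time, each $s_i$ avoiding a countable set. In particular, we may take $s_i$ real and large, or purely imaginary. The fixed blocks will always be $\tau$ and, for a block of $\GL_2(\BR)$, the characters $\chi,\chi^{(0)}$ of Section \ref{sec: GL2}.

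\begin{lem}\label{lem: unpad}
If a padding $(\wt\pi,\wt\pi')$ lives on a basic pair, then $m(\wt\pi,\wt\pi')\leqslant m(\pi,\pi')$.
\end{lem}

\begin{proof}
By linear independence, a number $s_i$ used on one side never lies in the space $\Gamma(\cdot)$ of the other side. As long as the representation of the larger group carries an auxiliary character, remove the outermost one by Corollary \ref{cor: generic}. The pair stays basic. When this stops, remove the characters left on the smaller side by Lemma \ref{lem: bessel}(2). No step decreases the multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: second}]
Suppose first that the pair is basic and that $\pi'$ belongs to the larger space. For any character $\chi$, Lemma \ref{lem: family} gives
\begin{equation}\label{eq: up1}
m(\pi,\pi')\leqslant\um(\chi|\cdot|^z\rtimes\pi,\pi')\leqslant m(\chi\rtimes\pi,\pi').
\end{equation}
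Now let $\tau=(\chi^{(l)}\times\chi)/\Phi$, and let $\mu$ be auxiliary. We apply Lemma \ref{lem: family}(2) three times, on alternate sides:
\[
\begin{aligned}
m(\pi,\pi')&\leqslant\um(\chi|\cdot|^z\rtimes\pi,\ \pi')\leqslant\um(\chi|\cdot|^z\rtimes\pi,\ \mu\rtimes\pi')\\
&\leqslant\um(\chi^{(l)}|\cdot|^z\times\chi|\cdot|^z\rtimes\pi,\ \mu\rtimes\pi').
\end{aligned}
\]
Let $T_z$ be a holomorphic form for the last pair. In the compact realization, the subspace $I^\Phi$ does not depend on $z$. By Lemma \ref{lem: taylor}(1) and \eqref{eq: b}, there is a nonzero polynomial $b(z)$ such that $b(z)T_z$ kills $I^\Phi$. So $T_z$ kills $I^\Phi$ for every $z$, and it descends to $\tau|\det|^z\rtimes\pi$. By Lemma \ref{lem: family}(1),
\begin{equation}\label{eq: up2}
m(\pi,\pi')\leqslant m(\tau\rtimes\pi,\mu\rtimes\pi').
\end{equation}

In general, pad the smaller side by Lemma \ref{lem: bessel}(1) until the pair is basic. If necessary, pad once more by \eqref{eq: up1}, so that $\wt\pi'$ belongs to the larger space. Then $m(\pi,\pi')\leqslant m(\wt\pi,\wt\pi')$. Apply \eqref{eq: up1} or \eqref{eq: up2} to $(\wt\pi,\wt\pi')$. Since $\tau$ commutes with the auxiliary characters, the result is a padding of $(\tau\rtimes\pi,\pi')$ on a basic pair. Lemma \ref{lem: unpad} completes the proof.
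\end{proof}

\section{Representations in generic packets}\label{sec: packets}
\setcounter{thm}{0}\setcounter{equation}{0}

From now on $F=\BR$. Given a parameter $\phi_V$, write
\begin{equation}\label{eq: parameter}
\RM_V=\varrho_V\oplus\RM_{V_0}\oplus\varrho_V^\vee.
\end{equation}
Here $\RM_{V_0}$ comes from a tempered parameter $\phi_{V_0}$. The irreducible summands of $\varrho_V$ correspond to blocks $\tau_i$ with $\ex(\tau_1)\geqslant\dots\geqslant\ex(\tau_n)>0$. The three terms have no common constituents, so $\CS_{\phi_V}=\CS_{\phi_{V_0}}$.

By the construction of the correspondence \cite{La}\cite{V93}, the members of $\Pi^{\Vogan}_{\phi_V}$ are the Langlands quotients of the standard modules
\begin{equation}\label{eq: standard}
\tau_1\times\dots\times\tau_n\rtimes\pi_{V_0},\qquad\pi_{V_0}\in\Pi^{\Vogan}_{\phi_{V_0}}.
\end{equation}
Each quotient has the same character of the component group as $\pi_{V_0}$, for the Whittaker datum inherited by the Levi subgroup.

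\begin{pro}\label{pro: irreducible}
If $\phi_V$ is generic, all the modules \eqref{eq: standard} are irreducible.
\end{pro}

\begin{proof}
We use three facts that hold for all real reductive groups.
\begin{enumerate}
\item The parameters with a given infinitesimal character correspond to the finitely many orbits $S$ of the dual group on a smooth variety. The members $\pi(S,\CL)$ of the packet of $S$ are indexed by irreducible equivariant local systems $\CL$ on $S$ \cite[Theorem 1.18 and Chapter 6]{ABV}.
\item Up to sign, the multiplicity of $\pi(S',\CL')$ in the standard module of $\pi(S,\CL)$ is the multiplicity of $\CL$ in the alternating sum of the cohomology sheaves of $\mathrm{IC}(S',\CL')|_S$ \cite[Corollary 1.25]{ABV}.
\item A generic irreducible representation equals its standard module (\cite{Kos}, \cite[Theorem 6.2]{V78}). In the Whittaker normalization, it corresponds to the trivial local system.
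\end{enumerate}
Let $S$ be the orbit of $\phi_V$. It is known that $S$ is open (see \cite{Ar}), and we recall why. Let $S'$ be an open orbit whose closure contains $S$. This closure is a union of components of a smooth variety, so $\mathrm{IC}(S',1)$ is a shifted constant sheaf. By (2), $\pi(S',1)$ occurs in the standard module of $\pi(S,1)$. By (3), $S=S'$.

An open orbit lies in the closure of no other orbit. By (2), every standard module attached to $S$ is therefore irreducible.
\end{proof}

\section{Proof for the real case}\label{sec: real}
\setcounter{thm}{0}\setcounter{equation}{0}

\begin{thm}[Multiplicity formula]\label{thm: formula}
Let $(W,V)$ be relevant, and let
\[
\pi_V=\tau_1\times\dots\times\tau_n\rtimes\pi_{V_0},\qquad\pi_W=\tau'_1\times\dots\times\tau'_{n'}\rtimes\pi_{W_0}.
\]
Assume that $\pi_{V_0},\pi_{W_0}$ are irreducible and tempered, and that each list of blocks has non-negative, non-increasing exponents. Then, whether or not $\pi_V$ and $\pi_W$ are irreducible,
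\[
m(\pi_V,\pi_W)=m(\pi_{V_0},\pi_{W_0}).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: main} over $\BR$ from Theorem \ref{thm: formula}]
Let $\phi$ be generic, and put $\phi_0=\phi_{V_0}\times\phi_{W_0}$. By Section \ref{sec: packets}, parabolic induction is a bijection $\Pi^{\Vogan}_{\phi_0}\to\Pi^{\Vogan}_\phi$ that preserves the characters of $\CS_{\phi_0}=\CS_\phi$.

Removing hyperbolic planes changes neither Witt classes nor discriminants. So this bijection respects the relevance condition \eqref{eq: witt} and the prescribed Whittaker data, whichever of $V_0,W_0$ is larger. By Theorem \ref{thm: formula}, it preserves multiplicities. The conjecture holds for the tempered parameter $\phi_0$ by \cite{Luo}\cite{CL}, so it remains to check that $\eta_\phi=\eta_{\phi_0}$.

In \eqref{eq: eta}, we may take $\RM\subset\RM_{V_0}$. We have $\det\RM_W=\det\RM_{W_0}$. Replacing $\RM_{W_0}$ by $\RM_W$ multiplies the first factor by $(\det\RM)(-1)^{\dim\varrho_W}$. Since $\RM$ is self-dual of even dimension, it multiplies the root number by
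\[
\varepsilon\big(\tfrac12,\RM\otimes(\varrho_W\oplus\varrho_W^\vee),\psi\big)=\det(\RM\otimes\varrho_W)(-1)=(\det\RM)(-1)^{\dim\varrho_W}.
\]
These two signs cancel. The same computation applies to $\CS_{\phi_W}$.
\end{proof}

For $\kappa\geqslant0$, we say that $\pi'$ has \textit{exponents at most $\kappa$} if it is induced from an irreducible tempered representation and from blocks $\tau_i$ with $|\ex(\tau_i)|\leqslant\kappa$, taken in any order.

\begin{pro}[First inequality]\label{pro: first}
Let $\pi,\pi'$ be representations of the two groups of a relevant pair, in either order. If $\pi'$ has exponents at most $\kappa$ and $\tau$ is a block with $\ex(\tau)\geqslant\kappa$, then
\[
m(\tau\rtimes\pi,\pi')\leqslant m(\pi,\pi').
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm: formula} from Proposition \ref{pro: first}]
If $n+n'>0$, the largest exponent in the two lists is attained by $\tau_1$ or $\tau_1'$. By Proposition \ref{pro: first} and Theorem \ref{thm: second}, removing that block does not change the multiplicity. We conclude by induction on $n+n'$.
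\end{proof}

\subsection{Closed orbits}
Let $V=W\perp\BR e$, and let $\pi'$ be a representation of $G_W$ with exponents at most $\kappa$. Suppose that $X,X'\subset W$ are dual totally isotropic subspaces of dimension $k$. Let $Q\subset G_W$ be the stabilizer of $X$. For $0<\epsilon\leqslant1$, let $a_\epsilon\in G_W$ act by $\epsilon$ on $X$, by $\epsilon^{-1}$ on $X'$, and trivially on $(X\oplus X')^\perp$. We first record the usual bound for matrix coefficients in the form we need.

\begin{lem}\label{lem: bound}
Let $T$ be an invariant form on $E\times\pi'$, where $E$ is any smooth Fr\'echet $G_W$-module. There is a constant $D$ such that, for each $v\in\pi'$ and uniformly for $f$ in a bounded subset of $E$,
\[
T(f,\pi'(a_\epsilon)v)=O\big(\delta_Q^{1/2}(a_\epsilon)\,\epsilon^{-k\kappa}\,(1+|\log\epsilon|)^D\big).
\]
\end{lem}

\begin{proof}
The representation $\pi'$ is induced from $\sigma\otimes e^\nu$ on a parabolic subgroup $P'=M'N'$. Here $\sigma$ is irreducible and tempered, and $\nu$ is real with coordinates in $[-\kappa,\kappa]$. After conjugation, we may assume that $P'$ and the maximal compact subgroup $K\subset G_W$ are in good position with respect to a maximal split torus containing the $a_\epsilon$.

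Let $\|\cdot\|$ be the $L^2(K)$-norm on $\pi'$, and let $C_K$ be the non-negative Casimir operator of $K$. The norms $\|(1+C_K)^jv\|$ define the topology of $\pi'$, and the same holds for the contragredient $\pi'^\vee$ \cite[\S3]{BK}. By invariance, powers of $1+C_K$ can be moved from $v$ to $f$. Hence $f\mapsto T(f,\cdot)$ is a continuous map $E\to\pi'^\vee$.

It thus suffices to bound
\[
\langle\pi'(a_\epsilon)v,v^\vee\rangle=\int_K\langle v(ha_\epsilon),v^\vee(h)\rangle\,dh
\]
for $v^\vee$ in a bounded set. Write $ha_\epsilon\in N'm_hK$ with $m_h\in M'$. The smooth matrix coefficients of $\sigma$ are bounded by Harish-Chandra's function $\Xi^{M'}$ times continuous seminorms \cite{Sun}. Kostant's convexity theorem gives $e^\nu(m_h)\leqslant\max_w e^{w\nu}(a_\epsilon)\leqslant\epsilon^{-k\kappa}$. Finally, the standard properties of $\Xi$ (see \cite[\S4.5]{Wal}) give
\[
\int_K\delta_{P'}^{1/2}(m_h)\,\Xi^{M'}(m_h)\,dh=\Xi^{G_W}(a_\epsilon)=O\big(\delta_Q^{1/2}(a_\epsilon)(1+|\log\epsilon|)^D\big).\qedhere
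\]
\end{proof}

Let $\tau$ be a block of $\GL_k(\BR)$, and let $\tau\rtimes\pi$ be a representation of $G_V$. Its vectors are sections over a compact manifold of totally isotropic $k$-dimensional subspaces of $V$. The \textit{closed locus} consists of the subspaces contained in $W$. Its preimage in $G_V$ is $\CZ$ for $k=1$, and the set $\CZ_X$ of Section \ref{sec: GL2} for $k=2$.

\begin{lem}\label{lem: closed}
Suppose that $\ex(\tau)+\frac12>\kappa$. Let $T$ be a $G_W$-invariant form on $(\tau\rtimes\pi)\times\pi'$ that kills all sections vanishing near the closed locus. Then $T=0$.
\end{lem}

\begin{proof}
By a partition of unity, it suffices to treat sections with compact support in the open Bruhat cell around a point $X\subset W$. Choose $X'\subset W$ dual to $X$, and realize $\tau\rtimes\pi$ by induction from the stabilizer $P_X\subset G_V$ of $X$.

Let $\overline N$ be the unipotent radical of the stabilizer of $X'$ in $G_W$, and put $Y=X'\wedge e$. The map $(y,n)\mapsto P_X\exp(y)n$ identifies $Y\times\overline N$ with the cell. In these coordinates, the closed locus is $y=0$, and $\overline N$ acts by right translation in $n$. If $\omega$ is the central character of $\tau$, then
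\[
(a_\epsilon^{-1}f)(y,n)=\delta_{P_X}^{-1/2}(a_\epsilon)\,\omega(\epsilon)^{-1}f(y/\epsilon,\ a_\epsilon na_\epsilon^{-1}).
\]

Let $\alpha$ be a test function on $Y$ with values in $\tau\widehat\otimes\pi$. Choose $\beta\in C_c^\infty(\overline N)$ with integral $1$, and $\theta\in C_c^\infty(Y)$ equal to $1$ near $0$. As $\epsilon\to0$, the functions
\[
\beta_\epsilon(n)=\delta_Q(a_\epsilon)^{-1}\beta(a_\epsilon na_\epsilon^{-1})
\]
form an approximate identity on $\overline N$, and the sections
\[
f_\epsilon(y,n)=\alpha(\epsilon y)\,\theta(y)\,\beta(n)
\]
stay in a bounded set. Near $y=0$, the section $\alpha\otimes\beta_\epsilon$ agrees with
\[
\delta_Q(a_\epsilon)^{-1}\delta_{P_X}^{1/2}(a_\epsilon)\,\omega(\epsilon)\cdot a_\epsilon^{-1}f_\epsilon.
\]
By hypothesis, $T$ does not distinguish these two sections. We have $\delta_{P_X}(a_\epsilon)=\epsilon^k\delta_Q(a_\epsilon)$ and $|\omega(\epsilon)|=\epsilon^{k\,\ex(\tau)}$. Invariance and Lemma \ref{lem: bound} now give, for every $v$,
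\[
\begin{aligned}
|T(\alpha\otimes\beta_\epsilon,v)|&=\delta_Q^{-1/2}(a_\epsilon)\,\epsilon^{k(\ex(\tau)+\frac12)}\,|T(f_\epsilon,\pi'(a_\epsilon)v)|\\
&=O\big(\epsilon^{k(\ex(\tau)+\frac12-\kappa)}(1+|\log\epsilon|)^D\big)\longrightarrow0.
\end{aligned}
\]
For $\gamma\in C_c^\infty(\overline N)$, invariance under $\overline N$ then yields
\[
T(\alpha\otimes\gamma,v)=\lim_{\epsilon\to0}T(\alpha\otimes(\beta_\epsilon*\gamma),v)=\lim_{\epsilon\to0}T(\alpha\otimes\beta_\epsilon,\pi'(\gamma)v)=0.
\]
The sections $\alpha\otimes\gamma$ span a dense subspace of the test sections on the cell, so $T=0$.
\end{proof}

\subsection{Proof for the first inequality}

\begin{proof}[Proof of Proposition \ref{pro: first}]
Pad $(\tau\rtimes\pi,\pi')$ with unitary auxiliary characters so that the pair becomes basic, with its first member on the larger space. Move $\tau$ to the front. By Theorem \ref{thm: second},
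\[
m(\tau\rtimes\pi,\pi')\leqslant m(\tau\rtimes\wt\pi,\wt\pi').
\]
The representation $\wt\pi'$ still has exponents at most $\kappa$. By Lemma \ref{lem: closed}, an invariant form on $(\tau\rtimes\wt\pi)\times\wt\pi'$ is determined by its values on the sections that vanish near the closed locus.

Suppose that $\tau$ is a character. Then \eqref{eq: open} and Lemma \ref{lem: unpad} give
\[
m(\tau\rtimes\wt\pi,\wt\pi')\leqslant m(\wt\pi,\wt\pi')\leqslant m(\pi,\pi').
\]
This proves the proposition for characters.

Suppose that $\tau=(\chi^{(l)}\times\chi)/\Phi$. A section of $\tau\rtimes\wt\pi$ that vanishes near the closed locus has a lift to $I$ with the same property: multiply any lift by a cutoff function. By Lemma \ref{lem: taylor}(2), every such section lies in the image of the $G_W$-map
\[
\chi^{(0)}\times\chi\rtimes\wt\pi=J\xrightarrow{\ t^l\ }I\longrightarrow\tau\rtimes\wt\pi.
\]
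Pulling back invariant forms along this map is therefore injective. Together with Lemma \ref{lem: unpad}, this gives
\[
m(\tau\rtimes\wt\pi,\wt\pi')\leqslant m(\chi^{(0)}\times\chi\rtimes\wt\pi,\wt\pi')\leqslant m(\chi^{(0)}\times\chi\rtimes\pi,\pi').
\]
By \eqref{eq: exponent}, both characters have exponent greater than $\kappa$. Applying the case of characters twice bounds the last term by $m(\pi,\pi')$.
\end{proof}

This completes the proofs of Theorem \ref{thm: formula} and Theorem \ref{thm: main}.

\end{document}
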